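\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\Tot}{\mathsf{TotRegret}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Empirical Bayes function estimation in every exponential family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the estimation of $\ell(\theta_1),\dots,\ell(\theta_n)$ from observations $X_i\sim P_{\theta_i}$, where $P_\theta$ is an arbitrary one-parameter exponential family and the $\theta_i$ are drawn from an unknown prior on a compact interval. Singh conjectured in 1979 that the total regret against the Bayes oracle cannot stay bounded. This was known for the normal and Poisson families. We prove it for every exponential family and every nonconstant bounded $\ell$, with a lower bound of order $\log n$ that is best possible. We then characterize the minimax regret, for all families and all $\ell$, by the least Hilbert--Schmidt norm of an operator that has the densities of $P_\theta$ as approximate eigenvectors with eigenvalues $\ell(\theta)$. The characterization is tight up to constants under a slow variation condition, and up to logarithms in general. It gives sharp rates for the gamma, negative binomial, hyperbolic secant, exponential power and truncated families. For normal means it gives the growth exponent of the regret for every $\ell$, which is $(1-2/\rho)_+$ when $\ell$ is entire of order $\rho$ and $1$ when $\ell$ is not entire.
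\end{abstract}

\tableofcontents

\section{Introduction}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Base measure of the family & Target $\ell$ & Minimax total regret\\
\midrule
arbitrary & any nonconstant & $\Omega(\log n)$\\
Lipschitz log-density on $\R$ & $\theta^k$ & $\Theta(\log n)$\\
$e^{-|x|^\alpha}dx$, $\alpha>1$ & $\theta^k$ & $\Theta\big((\frac{\log n}{\log\log n})^{1+2k(1-1/\alpha)}\big)$\\[2pt]
uniform on an interval & $\theta^k$ & $\Theta\big((\frac{\log n}{\log\log n})^{4k}\big)$\\[2pt]
gamma, shape $\ge1$ & $\theta^k$ & $\Theta((\log n)^{2k})$\\
gamma or negative binomial, shape $\ge1$ & power of the mean & $\Theta(\log n)$\\
\bottomrule
\end{tabular}
\caption{Rates proved in this paper, with $\theta$ the natural parameter. The case $\alpha=2$ of the third row is the normal model, for which the rate is due to \cite{PW21,CW26,KPT26}.}\label{tab}
\end{table}

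In Robbins' empirical Bayes (EB) problem \cite{Rob56}, parameters $\theta_1,\dots,\theta_n$ are drawn independently from an unknown prior, and each is observed once through a known channel. The \emph{total regret} of a procedure is its excess squared error, summed over the $n$ coordinates, relative to the Bayes rule for the true prior.

Singh \cite[p.~891]{Sin79} conjectured that bounded total regret is impossible in exponential families, even for compactly supported priors. For such priors, the sharp theory developed since then concerns two families.
\begin{itemize}
\item Polyanskiy and Wu \cite{PW21} proved the conjecture for normal and Poisson means. In both models the minimax total regret has order $(\log n/\log\log n)^2$ \cite{BGR13,PW21,CW26}.
\item Kang, Polyanskiy and Teh \cite{KPT26} asked how the regret depends on the function $\ell(\theta)$ being estimated. In the same two models they found the order $(\log n/\log\log n)^{k+1}$ for the $k$-th power of the mean. They also gave worst-case rates over H\"older classes and upper bounds for analytic functions.
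\end{itemize}
The logarithmic lower bounds in these papers use conjugate priors and an exact diagonalization by Hermite or Laguerre functions. A general family offers no such diagonalization. This paper develops a method that does not need one.

\textbf{Contributions.}
\begin{enumerate}
\item \textit{Singh's conjecture.} In every exponential family and for every nonconstant bounded $\ell$, the minimax total regret is at least $c\log n$. Moreover, every sequence of estimators has unbounded total regret at a generic fixed prior (Theorem~\ref{thm:singh}).
\item \textit{A formula for all families and all functions.} The minimax regret is governed by one deterministic approximation problem. The upper bound is attained by a ratio of two linear estimators (Theorem~\ref{thm:formula}).
\item \textit{Tight bounds for polynomial $\ell$.} Evaluating the formula gives the rates for $\theta^k$ in Table~\ref{tab} (Theorem~\ref{thm:poly}).
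\item \textit{Analytic $\ell$.} Total regret $n^{o(1)}$ forces $\ell$ to extend holomorphically to an explicit strip. In the gamma model a bounded extension already gives regret $\Theta(\log n)$. In the normal model we find the regret exponent of every $\ell$ (Theorem~\ref{thm:analytic}).
\end{enumerate}

\textbf{Why the regret must grow.} Take finitely many parameter values, and let $M$ be the matrix whose eigenvectors are the corresponding densities, with eigenvalues $\ell(\theta)$. We show that the total regret controls the squared Hilbert--Schmidt distance from $M$ to a symmetric matrix. The densities are analytic in $\theta$, so continuing them to complex $\theta$ produces approximate eigenvectors of $M$ with non-real eigenvalues and error $n^{-c}$. By Carleman's resolvent inequality, a matrix with real spectrum can have such vectors only if its squared distance from the symmetric matrices is at least of order $\log n$.

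\textbf{Paper organization.} Section~\ref{sec:main} states the results and reviews earlier work. Section~\ref{sec:prelim} collects preliminaries. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the general lower and upper bounds. Sections~\ref{sec:poly} and~\ref{sec:analytic} treat polynomial and analytic $\ell$. Two elementary lemmas are proved in the appendix.

\section{Main results}\label{sec:main}

\subsection{Empirical Bayes task}

Let $\nu$ be a nonzero measure on $\R$ and let $\Theta=[a,b]$ with $a<b$. Assume that $Z(\theta)=\int e^{\theta x}\nu(dx)$ is finite in a neighborhood of $\Theta$. The law $P_\theta$ has $\nu$-density
\[
p_\theta(x)=e^{\theta x}/Z(\theta),
\]
which we regard as a function on all of $\R$. By sufficiency, this covers every one-parameter exponential family. Throughout, $\ell:\Theta\to\R$ is bounded, measurable and nonconstant. For a finite signed measure $g$ on $\Theta$ put
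\[
f_g=\int p_\theta\,g(d\theta),\qquad q_g=\int\ell(\theta)p_\theta\,g(d\theta).
\]
Under a prior $\pi$, the observations have law $P_\pi$ with density $f_\pi$, and the Bayes rule is $t_\pi=q_\pi/f_\pi$.

\begin{definition}[Total regret]
For an estimator $\hat T:\R^n\to\R^n$ and a class $\cG$ of priors on $\Theta$, let
\begin{align*}
\Tot_{\pi,\ell,n}(\hat T)&=\sum_{i=1}^n\E_\pi\big[(\hat T_i(X_1^n)-\ell(\theta_i))^2-(t_\pi(X_i)-\ell(\theta_i))^2\big],\\
\Tot_{\ell,n}(\cG)&=\inf_{\hat T}\sup_{\pi\in\cG}\Tot_{\pi,\ell,n}(\hat T).
\end{align*}
We write $\Tot_{\ell,n}$ when $\cG$ consists of all priors on $\Theta$.
\end{definition}

\subsection{Exponential family model}

\subsubsection{Tweedie's formula in operator form}

If a linear operator satisfies $Bp_\theta=\ell(\theta)p_\theta$ for all $\theta$, then formally $t_\pi=Bf_\pi/f_\pi$. Tweedie's formula is the case $\ell(\theta)=\theta$, where $B$ is $D=d/dx$. Applying $B$ to the empirical distribution costs a variance proportional to its squared Hilbert--Schmidt norm. We therefore trade that norm against the accuracy of the eigenvalue relation.

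For a prior $\pi$, let $\cH_\pi$ be the real Hilbert space with norm $\|F\|^2=\int F^2/f_\pi\,d\nu$. Set
\[
c_\pi(\theta)=\inf_{x\in\R}\frac{f_\pi(x)}{p_\theta(x)}\in[0,1],\qquad v_\theta=c_\pi(\theta)p_\theta .
\]
Thus $v_\theta$ is the largest multiple of $p_\theta$ lying below $f_\pi$, and $\|v_\theta\|\le1$.

\begin{definition}
For $N\ge3$, let
\begin{equation}\label{eq:psi}
\Psi(N)=\log N+\sup_\pi\ \inf_{B:\cH_\pi\to\cH_\pi}\Big\{\|B\|_\HS^2+N\sup_{\theta\in\Theta}\|Bv_\theta-\ell(\theta)v_\theta\|^2\Big\}.
\end{equation}
\end{definition}
The function $\Psi(N)$ is nondecreasing, and $\Psi(N)/N$ is nonincreasing.

\subsubsection{Estimator}\label{sec:est}

We describe a rule $\hat t$ trained on two independent samples of size $n$. For coordinate $i$, it is trained on observations other than $X_i$ and evaluated at $X_i$.

\paragraph{Pilot prior.} Take an integer $R\asymp\log n$ with $\sup_\theta P_\theta(|X|>R)\le1/n$. Let $\cI$ consist of $\R$ and the closed subintervals of $[-R,R]$ with integer endpoints. Put $L=\log(2|\cI|)$, and let $n_I$ count the points of the first sample in $I$. For $\theta$ in the grid $\Theta_R$ of $R+1$ equally spaced points from $a$ to $b$, define
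\begin{equation}\label{eq:pilot}
\beta(\theta)=\min_{I\in\cI:\,\nu(I)>0}\frac{n_I+L}{nP_\theta(I)},\qquad W=\max_{\theta\in\Theta_R}\beta(\theta)p_\theta.
\end{equation}
Lemma~\ref{lem:env} below, applied to $\log W$ on $\R$, gives $A\subset\Theta_R$ with $W/e\le\sum_{\theta\in A}\beta(\theta)p_\theta\le7W$. The pilot $\hat\pi$ is the prior proportional to $\sum_{\theta\in A}\beta(\theta)\delta_\theta$.

\paragraph{Linear estimates.} Put $N=n\log^2n$. Let $B$ attain the infimum in \eqref{eq:psi} for $\hat\pi$ up to an additive $1$. Let $\Pi$ be the projection in $\cH_{\hat\pi}$ given by Lemma~\ref{lem:nodes}. Write $B(x,y)$ and $\Pi(x,y)$ for their kernels with respect to $\nu$. From the second sample form
\[
\hat q(x)=\frac1n\sum_iB(x,X_i),\qquad \hat f(x)=\frac1n\sum_i\Pi(x,X_i).
\]
The rule $\hat t$ is $\hat q/\hat f$ clipped to $[-\|\ell\|_\infty,\|\ell\|_\infty]$, and is $0$ where $\hat f=0$.

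\subsection{Regret bound (all families)}

\begin{theorem}[Singh's conjecture]\label{thm:singh}
Let $\cG$ be any nonempty set of priors on $\Theta$ that is open in total variation. There are $c>0$ and $n_0$ such that
\[
\Tot_{\ell,n}(\cG)\ge c\log n\qquad\text{for all }n\ge n_0.
\]
Consequently, for any estimators $\hat T^{(n)}$, the priors with $\sup_n\Tot_{\pi,\ell,n}(\hat T^{(n)})<\infty$ form a meagre subset of the complete metric space of all priors under total variation.
\end{theorem}

The minimax bound extends to multiparameter families: restrict the priors to a segment, in the interior of the natural parameter space, on which $\ell$ is nonconstant.

\begin{theorem}[Regret formula]\label{thm:formula}
There are $c,C>0$ and $n_0$ such that for all $n\ge n_0$,
\[
c\,\Psi\Big(\frac n{\log^5n}\Big)\le\Tot_{\ell,n}\le C\,\Psi(n\log^2n).
\]
The upper bound is attained by the estimator of Section~\ref{sec:est}. In particular, if $\Psi(N\log N)=O(\Psi(N))$, then $\Tot_{\ell,n}\asymp\Psi(n)$.
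\end{theorem}

\begin{remark}
The logarithms appear only in the argument of $\Psi$, which is why the theorem determines polylogarithmic regrets up to constants. When $\Psi$ grows like a power of $N$, the two bounds can differ by a power of $\log n$. Their ratio is always $O(\log^7n)$.
\end{remark}

\subsection{Regret bound (polynomial functions)}

\begin{theorem}\label{thm:poly}
Let $\ell$ be a polynomial of degree $k\ge1$.
\begin{enumerate}
\item[(a)] If $\nu=e^{-Q}dx$ with $Q$ Lipschitz on $\R$, then $\Tot_{\ell,n}\asymp\log n$.
\item[(b)] Let $\alpha>1$ and $\nu=e^{-Q}dx$, where $Q$ is locally Lipschitz on $\R$, $|Q'(x)|\le C(1+|x|)^{\alpha-1}$ and $Q(x)\ge c|x|^\alpha-C$. Then
\[
\Tot_{\ell,n}\asymp\Big(\frac{\log n}{\log\log n}\Big)^{1+2k(1-1/\alpha)}.
\]
\item[(c)] In the gamma family, $\nu=x^{s-1}dx$ on $(0,\infty)$ with $s\ge1$ and $b<0$, we have $\Tot_{\ell,n}\asymp(\log n)^{2k}$.
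\item[(d)] If $\nu$ is supported on a compact interval, with a density bounded away from $0$ and $\infty$ there, then $\Tot_{\ell,n}\asymp(\log n/\log\log n)^{4k}$.
\end{enumerate}
\end{theorem}

Part (a) includes the hyperbolic secant family. It shows that Theorem~\ref{thm:singh} is sharp in Singh's original setting, where $\nu$ has a Lebesgue density and $\ell(\theta)=\theta$.

\subsection{Generalization to analytic function estimation}

Let $\cS$ be the interior of the set of $\zeta\in\mathbb C$ with $\int|e^{\zeta x}|^2/(p_a+p_b)\,d\nu<\infty$. It is a vertical strip, a half-plane or the plane, and it contains $\Theta$.

\begin{theorem}\label{thm:analytic}
\leavevmode
\begin{enumerate}
\item[(a)] In any family, if $\Tot_{\ell,n}=n^{o(1)}$, then $\ell$ extends holomorphically to $\cS$.
\item[(b)] In the gamma family with $s\ge1$, we have $\cS=\{\Re\zeta<b/2\}$. If $\ell$ has a bounded holomorphic extension to $\cS$, then $\Tot_{\ell,n}\asymp\log n$. The same rate holds in the negative binomial family, $\nu(\{x\})=\binom{x+s-1}{x}$ on $\mathbb Z_+$ with $s\ge1$ and $b<0$, if $\ell(\theta)=\varphi(e^\theta)$ with $\varphi$ bounded and holomorphic on $\{|z|<e^{b/2}\}$.
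\item[(c)] In the setting of Theorem~\ref{thm:poly}(b), put $\kappa=\alpha/(\alpha-1)$, and let $\ell$ be arbitrary. Let $\rho$ be the order of the entire extension of $\ell$, with $\rho=\infty$ if there is none. Then
\[
\limsup_{n\to\infty}\frac{\log\Tot_{\ell,n}}{\log n}=1-\frac\kappa{\max(\rho,\kappa)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) covers all positive integer powers of the mean in both families. By part (a), the function $1/(1+(\theta-a)^2)$ does not admit regret $n^{o(1)}$ in any exponential family, although it is analytic on the whole real line. For normal means $\kappa=2$, so part (c) shows that the exponent in the upper bound for entire functions in \cite[Theorem 3]{KPT26} is exact for each individual function.
\end{remark}

\subsection{Related work}

\textbf{General exponential families.} Singh \cite{Sin79} and Li, Gupta and Liese \cite{LGL05} obtained upper bounds with kernel estimators. The latter paper also gives a lower bound of constant order. We know of no earlier sharp rate for compactly supported priors outside the normal and Poisson models, apart from cases where the Bayes rule is not identifiable.

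\textbf{Normal and Poisson means.} Besides the papers cited in the introduction, optimal Poisson procedures were given in \cite{JPW24,JPTW23}. For normal means, Jiang and Zhang \cite{JZ09} proved polylogarithmic regret for the nonparametric maximum likelihood estimator. Hundrieser and Manole \cite{HM26} recently showed that its constrained version has the optimal rate. Several of these papers also treat priors with unbounded support, which we do not consider.

\textbf{Techniques.} Our perturbation of the prior follows the use of Assouad's lemma in \cite[Proposition 7]{PW21} and its extension to general $\ell$ in \cite{KPT26}. We replace their special functions by points of maximal volume, as in the construction of Fekete points. The duality between lower bounds and linear estimators is known for scalar linear functionals \cite{DL91,PW19}, and \cite{PW19} evaluates such bounds by complex analysis. Chen and Wu \cite{CW26} bound the operator norm of differentiation by combining its triangular form with integration by parts. We use their idea with Schatten norms. The resolvent bound in Section~\ref{sec:lower} is Carleman's \cite{Car21}. Lemma~\ref{lem:env} is a variant of the approximation of log-convex functions by Erd\H os and K\H ov\'ari \cite{EK56}.

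\subsection{Notation}

Positive constants $c,C$, and those implied by $\lesssim$ and $\asymp$, may depend on $\nu,\Theta,\ell$. They depend on a prior only when that prior has been fixed. We take $n$ and $N$ large, and rescale so that $|\ell|\le1$. We write $h=\max(|a|,|b|)$ and $e_\zeta(x)=e^{\zeta x}$. The Schatten $p$-norm is $\|\cdot\|_p$. Hilbert spaces are complexified when $\zeta$ is complex.

\section{Preliminaries}\label{sec:prelim}

\subsection{Total regret and individual regret}

By \cite[Lemma 5]{PW21} and \cite[Lemma 1]{KPT26}, for every class $\cG$,
\begin{equation}\label{eq:ind}
\Tot_{\ell,n}(\cG)=n\inf_{\hat t}\sup_{\pi\in\cG}\E_\pi\int(\hat t-t_\pi)^2f_\pi\,d\nu,
\end{equation}
where $\hat t$ is trained on $n-1$ observations.

\subsection{Properties of exponential families}

For every prior, $\log f_\pi$ is convex with derivative in $[a,b]$, and $f_\pi(0)\asymp1$. Also $p_\theta\le C(p_a+p_b)$ on $\R$. Hence $P_\theta(|X|>R)\le Ce^{-cR}$ uniformly over $\Theta$. The next two lemmas are proved in Appendix~\ref{app}.

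\begin{lemma}\label{lem:nodes}
Let $\varepsilon=N^{-1/2}$. For every prior $\pi$ there are $m\le m_N:=C\log N$ points $\theta_1,\dots,\theta_m\in\Theta$ with the following properties. Here $\Pi$ is the orthogonal projection of $\cH_\pi$ onto $V=\operatorname{span}\{v_{\theta_i}\}$.
\begin{enumerate}
\item[(i)] $\|\sum_iz_iv_{\theta_i}\|\ge\frac\varepsilon2\max_i|z_i|$ for all $z\in\R^m$.
\item[(ii)] For every $\theta\in\Theta$, $\|v_\theta-\Pi v_\theta\|\le2\varepsilon$, and $\Pi v_\theta=\sum_iz_iv_{\theta_i}$ with all $|z_i|\le2$.
\end{enumerate}
If $\sup_\theta P_\theta(|X|>R)\le Ce^{-cR^\alpha}$ for some $\alpha>1$, one may take $m_N=C\log N/\log\log N$.
\end{lemma}

\begin{lemma}\label{lem:env}
Let $\psi$ be convex on $\R$ with slopes in $[a,b]$, and let $I$ be a closed interval, possibly $\R$. Suppose that finitely many supporting lines of $\psi$, each touching it in $I$, have maximum at least $\psi-1$ on $I$. Then some subfamily $l_1,\dots,l_d$ has the same property and satisfies
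\[
d\le2+\sqrt{2(b-a)|I|},\qquad \sum_ie^{l_i}\le7e^\psi\ \text{ on }\R.
\]
\end{lemma}

\subsection{Analytic continuation}\label{sec:cont}

Fix a prior $\pi$ with atoms at both $a$ and $b$, such as $\pi_*=(\delta_a+\delta_b)/2$. Then $f_\pi\asymp p_a+p_b$, so $\inf_\theta c_\pi(\theta)>0$. By dominated convergence, $\zeta\mapsto e_\zeta$ is holomorphic from $\cS$ to $\cH_\pi$. The set $\cS$ contains $\Theta$ because
\[
|e_\zeta|^2/f_\pi\le Ce^{2u|x|}(p_a+p_b)\qquad\text{when }\Re\zeta\in[a-u,b+u].
\]
Note that $\int F\,d\nu=\langle F,f_\pi\rangle$ and $\|f_\pi\|=1$. Fix $r>0$ such that the closure of $\Omega=\{\operatorname{dist}(\zeta,\Theta)<2r\}$ lies in $\cS$ and contains no zero of $Z$. Put $\Omega'=\{\operatorname{dist}(\zeta,\Theta)\le r\}$.

The two-constants theorem \cite[Section 4.3]{Ran95}, applied to the subharmonic function $\log\|E\|$, gives $\gamma>0$ with the following property. For every holomorphic map $E$ from $\Omega$ to a Hilbert space and every $\varepsilon\le1$,
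\begin{equation}\label{eq:two}
\sup_\Omega\|E\|\le A\ \text{ and }\ \sup_\Theta\|E\|\le A\varepsilon\quad\Longrightarrow\quad\sup_{\Omega'}\|E\|\le A\varepsilon^\gamma.
\end{equation}
The same holds, with another $\gamma$, for any bounded convex open $\Omega\supset\Theta$ and any compact $\Omega'\subset\Omega$.

\subsection{Four classical inequalities}

The following results are used only in Sections~\ref{sec:poly} and~\ref{sec:analytic}.
\begin{itemize}
\item \emph{Matsaev} \cite[Chapter III]{GK70}. For $1<p<\infty$, every real upper triangular matrix $T$ satisfies $\|T\|_p\le C_p\|T+T^*\|_p$, with $C_p$ independent of the dimension.
\item \emph{Tur\'an--Nazarov} \cite{Naz93}. Let $F$ be a linear combination of $m$ functions $e_\theta$ with real $|\theta|\le h$. If $E$ is a subset of positive measure of a bounded interval $I$, then $\sup_I|F|\le e^{h|I|}(C|I|/|E|)^{m-1}\sup_E|F|$, with $C$ absolute.
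\item \emph{von Neumann} \cite{vN51}. If $\|T\|_\op\le1$, the spectrum of $T$ lies in the open unit disc, and $\varphi$ is holomorphic on that disc, then $\|\varphi(T)\|_\op\le\sup|\varphi|$. By the Cayley transform, the same holds for the left half-plane when $T+T^*\preceq0$.
\item \emph{Bernstein} \cite{Var68}. If a function on $\Theta$ can be uniformly approximated by polynomials of degree $j$ with error at most $C^jj^{-j/\rho}$ for all large $j$, then it extends to an entire function of order at most $\rho$.
\end{itemize}

\section{Proofs for lower bound}\label{sec:lower}

\subsection{General lower bound setup}

The following lemma converts a bound on the regret into an operator that is nearly symmetric.

\begin{lemma}\label{lem:op}
Fix $0<\eta\le1/16$. Let $\cG$ contain all priors within total variation $2\eta$ of $\pi$, and put $\tau^2=\Tot_{\ell,n}(\cG)$. Apply Lemma~\ref{lem:nodes} with $N=n/\log^5n$, and define $M:V\to V$ by $Mv_{\theta_i}=\ell(\theta_i)v_{\theta_i}$. For $n\ge n_0$ there is a self-adjoint $S$ on $V$ with $\|S\|_\op\le1$ such that
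\begin{equation}\label{eq:op}
\|M-S\|_\HS\le C\tau,\qquad\sup_{\theta\in\Theta}\|M\Pi v_\theta-\ell(\theta)v_\theta\|\le C\varepsilon(1+\tau).
\end{equation}
Here $C$ and $n_0$ depend on $\eta$ but not on $\pi$.
\end{lemma}

\begin{proof}
Fix any $\theta_0\in\Theta$ and set
\[
\mu=\frac1{m+1}\sum_{i=0}^mc_\pi(\theta_i)\delta_{\theta_i},\qquad\pi_0=(1-\eta\mu(\Theta))\pi+\eta\mu.
\]
Write $f_0,t_0$ for $f_{\pi_0},t_{\pi_0}$. Since $\mu(\Theta)\le1$ and $f_\mu\le f_\pi$, we have $|f_0-f_\pi|\le\eta f_\pi$. For a signed measure $g$ put $Tg=q_g-t_0f_g$. We claim that
\begin{equation}\label{eq:assouad}
\sum_j\|Tg_j\|^2\le64\tau^2/\eta^2
\end{equation}
for any finite family such that $\sum_j|g_j|\le\sqrt n\,\pi_0$, each $\|f_{g_j}\|\le1$, and the $Tg_j$ are orthogonal.

For a sign vector $\sigma$, let
\[
g_\sigma=\frac\eta{\sqrt n}\sum_j\sigma_jg_j,\qquad\pi_\sigma=(1-g_\sigma(\Theta))\pi_0+g_\sigma,
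\]
with mixture density $f_\sigma$ and Bayes rule $t_\sigma$. Then $|\pi_\sigma-\pi_0|\le2\eta\pi_0$, so $\pi_\sigma$ is a prior in $\cG$. Since $T\pi_0=0$, we have $f_\sigma(t_\sigma-t_0)=Tg_\sigma$. If $\sigma,\sigma'$ differ only in coordinate $j$, then
\[
\chi^2(f_\sigma\|f_{\sigma'})\le\frac{8\eta^2}n\int\frac{(f_{g_j}-g_j(\Theta)f_0)^2}{f_0}\,d\nu\le\frac{8\eta^2}n\int\frac{f_{g_j}^2}{f_0}\,d\nu\le\frac{16\eta^2}n.
\]
By Pinsker's inequality, the two laws of the training sample are within total variation $1/2$.

Put $\Delta=\|Tg_\sigma\|^2=\frac{\eta^2}n\sum_j\|Tg_j\|^2$. Given an estimator $\hat t$, let $\hat y=f_0(\hat t-t_0)$. For uniform $\sigma$, the sign of the coordinate of $\hat y$ along a nonzero $Tg_j$ differs from $\sigma_j$ with probability at least $1/4$. Hence $\E\|\hat y-Tg_\sigma\|^2\ge\Delta/4$. On the other hand,
\[
\hat y-Tg_\sigma=f_0(\hat t-t_\sigma)+(f_0/f_\sigma-1)Tg_\sigma,
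\]
where $f_0^2/f_\pi\le4f_\sigma$ and $|f_0/f_\sigma-1|\le4\eta$. Therefore
\[
\frac\Delta4\le8\,\E\int(\hat t-t_\sigma)^2f_\sigma\,d\nu+32\eta^2\Delta.
\]
As $32\eta^2\le1/8$, the claim \eqref{eq:assouad} follows from \eqref{eq:ind}.

We apply the claim twice. First, by the singular value decomposition, $V$ has an orthonormal basis $F_1,\dots,F_m$ such that the vectors $MF_j-t_0F_j$ are orthogonal. Write $F_j=\sum_iz_{ij}v_{\theta_i}$ and take $g_j=\sum_iz_{ij}c_\pi(\theta_i)\delta_{\theta_i}$. Then $f_{g_j}=F_j$ and $q_{g_j}=MF_j$. By Lemma~\ref{lem:nodes}(i),
\[
\sum_j|g_j|\le\frac{2(m+1)^2}{\eta\varepsilon}\,\pi_0\le\sqrt n\,\pi_0
\]
for large $n$, because $m\le C\log n$ and $\varepsilon\sqrt n=\log^{5/2}n$. Projecting the vectors in \eqref{eq:assouad} onto $V$ gives the first bound in \eqref{eq:op}, with $SF=\Pi(t_0F)$.

Second, write $\Pi v_{\theta_0}=\sum_iz_iv_{\theta_i}$ and take the single measure
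\[
g=\frac1{2\varepsilon}\Big(c_\pi(\theta_0)\delta_{\theta_0}-\sum_{i=1}^mz_ic_\pi(\theta_i)\delta_{\theta_i}\Big).
\]
Lemma~\ref{lem:nodes}(ii) gives $\|f_g\|\le1$ and $|g|\le\frac{m+1}{\eta\varepsilon}\pi_0\le\sqrt n\,\pi_0$. Thus $\|q_g\|\le\|Tg\|+\|f_g\|\le C\tau+1$. Since $2\varepsilon q_g=\ell(\theta_0)v_{\theta_0}-M\Pi v_{\theta_0}$ and $\theta_0$ was arbitrary, the second bound follows.
\end{proof}

\subsection{Singh's conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:singh}]
Since $\cG$ is open, it contains a ball around a prior $\pi$ with atoms at $a$ and $b$. Fix this prior and apply Lemma~\ref{lem:op}. We may assume $\tau^2\le\log n$, since otherwise there is nothing to prove.

\emph{A non-real approximate eigenvalue.} For $\zeta\in\Omega$ define
\[
p_\zeta=\frac{e_\zeta}{Z(\zeta)},\qquad\lambda(\zeta)=\int M\Pi p_\zeta\,d\nu,\qquad E(\zeta)=M\Pi p_\zeta-\lambda(\zeta)p_\zeta.
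\]
These maps are holomorphic. Since $\|M\|_\op\le1+C\tau$, we have $\|E\|\le C(1+\tau)$ on $\Omega$. As $c_\pi$ is bounded below and $\int p_\theta\,d\nu=1$, the second bound in \eqref{eq:op} gives
\begin{equation}\label{eq:real}
|\lambda(\theta)-\ell(\theta)|+\|E(\theta)\|\le C\varepsilon(1+\tau)=o(1),\qquad\theta\in\Theta.
\end{equation}
Also $\|p_\theta-\Pi p_\theta\|\le C\varepsilon$ on $\Theta$, while $\|p_\zeta\|\ge|\int p_\zeta\,d\nu|=1$. Apply \eqref{eq:two} to $E$ and to $p_\zeta-\Pi p_\zeta$. For all $\zeta\in\Omega'$ and large $n$ we get
\begin{equation}\label{eq:pseudo}
\|\Pi p_\zeta\|\ge\tfrac12,\qquad\|(M-\lambda(\zeta))\Pi p_\zeta\|=\|\Pi E(\zeta)\|\le C(1+\tau)\varepsilon^\gamma\le n^{-\gamma/3}.
\end{equation}

Choose two points of $\Theta$ at which $\ell$ takes different values. By \eqref{eq:real}, $|\lambda'(\theta)|\ge c$ at some $\theta$ between them. The gradient estimate for the harmonic function $\Im\lambda$ gives
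\[
|\lambda'(\theta)|\le\frac2r\max_{|\zeta-\theta|=r}|\Im\lambda(\zeta)|.
\]
So there is $\zeta\in\Omega'$ such that $z=\lambda(\zeta)$ satisfies $|\Im z|\ge c$, with $c$ independent of $n$.

\emph{Carleman's inequality.} In the Gram--Schmidt basis obtained from $v_{\theta_1},\dots,v_{\theta_m}$, we have $M=\Lambda+U$, with $\Lambda$ real diagonal and $U$ strictly upper triangular. By \eqref{eq:op},
\[
\sqrt2\,\|U\|_\HS=\|M-M^*\|_\HS\le2\|M-S\|_\HS\le C\tau.
\]
Write $M-z=(\Lambda-z)(I+U_z)$. The matrix $U_z=(\Lambda-z)^{-1}U$ is strictly upper triangular, and $\|U_z\|_\HS\le C\tau$. The singular values $s_1\ge\dots\ge s_m$ of $I+U_z$ therefore satisfy $\prod_is_i=1$ and $\sum_is_i^2=m+\|U_z\|_\HS^2$. It follows that
\[
s_m^{-2}=\prod_{i<m}s_i^2\le\exp\Big(\sum_{i<m}(s_i^2-1)\Big)\le e^{1+C\tau^2}.
\]
Thus $\|(M-z)F\|\ge ce^{-C\tau^2}\|F\|$ for every $F$ in the complexification of $V$. Taking $F=\Pi p_\zeta$ and comparing with \eqref{eq:pseudo} yields $\tau^2\ge c\log n$.

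\emph{Fixed priors.} The risk of a given estimator is lower semicontinuous in total variation, being the increasing limit of its risks under truncated losses. The Bayes risk is continuous. Hence each set $\{\pi:\sup_n\Tot_{\pi,\ell,n}(\hat T^{(n)})\le j\}$ is closed. It has empty interior by the bound just proved, so the union over $j\in\mathbb N$ is meagre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula} (lower bound)]
For any $\pi$, apply Lemma~\ref{lem:op} with $\eta=1/16$ and $\cG$ the class of all priors. Take $B=M\Pi$ in \eqref{eq:psi}. Then $\|B\|_\HS\le\sqrt m+C\tau$, and the approximation term is at most $C(1+\tau)^2$. Hence $\Psi(n/\log^5n)\le C(\log n+\tau^2)$. Theorem~\ref{thm:singh} absorbs the term $\log n$.
\end{proof}

\section{Proofs for upper bound}\label{sec:upper}

The pilot density must dominate the true density everywhere, so that the variance is controlled. It may be much larger than the true density only on a set of probability $O(\log n/n)$. Log-convexity allows both requirements to be met.

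\begin{lemma}\label{lem:pilot}
Let $\pi$ be the true prior and let $w=f_{\hat\pi}$. There is a function $K\ge1$ of the first sample, with $\E K^4\le C$, such that
\[
\text{\rm(i) }\ f_\pi\le CKw,\qquad\text{\rm(ii) }\int\frac{\pi(d\theta)}{c_{\hat\pi}(\theta)}\le CK\log n,\qquad\text{\rm(iii) }\ P_\pi(w>CK^2f_\pi)\le\frac{C\log n}n.
\]
The constants do not depend on $\pi$.
\end{lemma}

\begin{proof}
Put $\mu_I=nP_\pi(I)$ and
\[
K=\max_{I\in\cI}\max\Big\{1,\ \frac{\mu_I}{n_I+L},\ \frac{n_I+L}{\mu_I+L}\Big\}.
\]
Let $u\ge8$. If the first ratio exceeds $u$, then $\mu_I>uL$ and $n_I<\mu_I/2$. By Chernoff's bound this has probability at most $e^{-uL/8}$. The second ratio exceeds $u$ with probability at most $e^{-(u-1)L}$, since $\E e^{n_I}\le e^{2\mu_I}$. A union bound gives $\mathbb P(K>u)\le e^{L(1-u/8)}\le e^{1-u/8}$, so $\E K^4\le C$.

\emph{Proof of (i).} Fix $x_0$. The tangent to $\log f_\pi$ at $x_0$ gives $\theta\in\Theta$ and $z>0$ such that $zp_\theta\le f_\pi$, with equality at $x_0$. Thus $zP_\theta(I)\le K(n_I+L)/n$ for all $I\in\cI$. Let $\theta'\le\theta\le\theta''$ be adjacent grid points. The mesh is $(b-a)/R$, so $P_{\theta'}(I)\asymp P_\theta(I)\asymp P_{\theta''}(I)$ on $\cI$. Hence $z\le CK\min(\beta(\theta'),\beta(\theta''))$. Since $p_\theta\le C\max(p_{\theta'},p_{\theta''})$ on $\R$, we obtain
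\begin{equation}\label{eq:dom}
f_\pi\le CKW\quad\text{on }\R.
\end{equation}
Taking $I=\R$ in \eqref{eq:pilot} shows $\beta\le2$. Together with \eqref{eq:dom}, this gives $c/K\le\int W\,d\nu\le C$. The definition of $\hat\pi$ now yields
\begin{equation}\label{eq:wW}
cW\le w\le CKW,
\end{equation}
which proves (i).

\emph{Proof of (ii).} The convex piecewise linear function $\log W$ has extreme slopes $a$ and $b$, and a set $Y$ of at most $R$ breakpoints. For $\theta\in\Theta$, the supremum of $p_\theta/W$ is therefore attained on $Y$. By \eqref{eq:dom} and \eqref{eq:wW},
\[
\int\frac{\pi(d\theta)}{c_{\hat\pi}(\theta)}\le C\sum_{y\in Y}\frac{f_\pi(y)}{W(y)}\le CKR.
\]

\emph{Proof of (iii).} By compactness and Lemma~\ref{lem:env}, $[-R,R]$ is covered by $O(\sqrt R)$ closed subintervals, on each of which $\log f_\pi$ exceeds an affine function by an amount in $[0,1]$. Let $I_0$ be one of them. Suppose that $W(x)>2e^{1+b-a}Kf_\pi(x)$ at a point $x\in I_0$, and let $\theta$ attain the maximum defining $W(x)$.

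An affine function is nondecreasing in at least one direction. Hence $\beta(\theta)p_\theta>2e^{b-a}Kf_\pi$ on an interval $I'$ equal to $I_0\cap(-\infty,x]$ or $I_0\cap[x,\infty)$. The function $\log(p_\theta/f_\pi)$ is $(b-a)$-Lipschitz. So $\beta(\theta)p_\theta>2Kf_\pi$ on the smallest $I\in\cI$ containing $I'$, and
\[
2KP_\pi(I)\le\beta(\theta)P_\theta(I)\le\frac{n_I+L}n\le K\Big(P_\pi(I)+\frac Ln\Big).
\]
Thus $P_\pi(I')\le L/n$. The intervals $I'$ of each of the two types are nested as $x$ varies, so all such $x\in I_0$ together have probability at most $2L/n$. Summing over the cover and adding the tail beyond $R$ gives $O(\sqrt R\,L/n)=o(\log n/n)$. Now use \eqref{eq:wW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula} (upper bound)]
The pilot takes finitely many values, so the estimator is measurable. Condition on the first sample and work in $\cH_{\hat\pi}$. In terms of the kernel,
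\[
\|B\|_\HS^2=\iint B(x,y)^2\,\frac{w(y)}{w(x)}\,\nu(dx)\nu(dy).
\]
We have $\E\hat q=Bf_\pi$. Parts (i) and (ii) of Lemma~\ref{lem:pilot} give
\[
\E\|\hat q-Bf_\pi\|^2\le\frac{CK}n\|B\|_\HS^2,\qquad\|Bf_\pi-q_\pi\|\le CK\log n\,\sup_\theta\|Bv_\theta-\ell(\theta)v_\theta\|.
\]
As $N=n\log^2n$, it follows that $\E\|\hat q-q_\pi\|^2\le CK^2\Psi(N)/n$. The same argument with $(\Pi,1)$ in place of $(B,\ell)$, together with Lemma~\ref{lem:nodes}, gives $\E\|\hat f-f_\pi\|^2\le CK^2\log n/n$.

Put $\xi=|\hat q-q_\pi|+|\hat f-f_\pi|$. Since $\hat t$ minimizes $|\hat q-t\hat f|$ over $|t|\le1$,
\[
f_\pi|\hat t-t_\pi|\le|\hat q-\hat t\hat f|+\xi\le|\hat q-t_\pi\hat f|+\xi\le2\xi.
\]
Use this where $w\le CK^2f_\pi$. Elsewhere use $|\hat t-t_\pi|\le2$ and Lemma~\ref{lem:pilot}(iii). This gives
\[
\int(\hat t-t_\pi)^2f_\pi\,d\nu\le CK^2\|\xi\|^2+\frac{C\log n}n.
\]
The expectation over both samples is at most $C\Psi(N)/n$, because $\E K^4\le C$. Finally replace $n$ by $\lfloor(n-1)/2\rfloor$, and use \eqref{eq:ind} and the monotonicity of $\Psi$.
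\end{proof}

\section{Proofs for upper and lower bounds: $\ell(\theta)$ polynomial}\label{sec:poly}

By Theorem~\ref{thm:formula}, it suffices to evaluate $\Psi$. We use one lemma for each direction.

\begin{lemma}\label{lem:up}
Suppose that $\nu$ has infinite support. Then
\[
\Psi(N)\le\log N+5\sup\|\ell(D)|_V\|_\HS^2.
\]
The supremum is over priors $\pi$ and spaces $V\subset\cH_\pi$ spanned by at most $m_N+1$ functions $e_\theta$ with $\theta\in\Theta$ and $c_\pi(\theta)>0$. On these spaces, $\ell(D)e_\theta=\ell(\theta)e_\theta$.
\end{lemma}

\begin{proof}
A nonzero real exponential sum has finitely many zeros, so $\ell(D)$ is well defined. Take $B=\ell(D)\Pi$, with $\Pi$ from Lemma~\ref{lem:nodes}. Then $Bv_\theta-\ell(\theta)v_\theta=\ell(D)(\Pi v_\theta-v_\theta)$. The vector $\Pi v_\theta-v_\theta$ lies in one of the admissible spaces and has norm at most $2N^{-1/2}$.
\end{proof}

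Let $\theta_*=(a+b)/2$, and let $V_J\subset\cH_{\pi_*}$ be the span of $x^je^{\theta_*x}$ for $0\le j\le J$.

\begin{lemma}\label{lem:low}
Let $\ell$ be a polynomial, let $J\le\log N$, and take $r,\gamma$ from Section~\ref{sec:cont}. Suppose that every unit vector $\sum_jz_jx^je^{\theta_*x}$ of $V_J$ satisfies
\begin{equation}\label{eq:coef}
\sum_j|z_j|\,j!\,r^{-j}\le N^{\gamma/4}.
\end{equation}
Then $\|\ell(D)|_{V_J}\|_\HS^2\le C\Psi(N)$.
\end{lemma}

\begin{proof}
Choose $B$ on $\cH_{\pi_*}$ for which the expression in braces in \eqref{eq:psi} is at most $\Psi(N)$. The map $E(\zeta)=(B-\ell(\zeta))e_\zeta$ satisfies the hypotheses of \eqref{eq:two} with $A=C\sqrt{\Psi(N)}$ and $\varepsilon=N^{-1/2}$. Cauchy's estimate gives
\[
\|(B-\ell(D))(x^je^{\theta_*x})\|=\|E^{(j)}(\theta_*)\|\le j!\,r^{-j}AN^{-\gamma/2}.
\]
Hence $\|(B-\ell(D))|_{V_J}\|_\HS\le\sqrt{J+1}\,AN^{-\gamma/4}\le A$ for large $N$.
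\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
\emph{Upper bounds in (a) and (b).} Let $V$ be as in Lemma~\ref{lem:up}, of dimension $m$, and let $\omega=e^{-Q}/f_\pi$. Every $F\in V$ and its derivative are bounded by multiples of $f_\pi$. So $F^2\omega$ and its derivative are integrable, and integration by parts gives
\[
2\langle DF,F\rangle=\int F^2\,(Q+\log f_\pi)'\,\omega\,dx.
\]
In case (a) this shows $\|D+D^*\|_\op\le C$, with the adjoint taken in $V$.

In case (b), let $\|F\|=1$ and $x_m=m^{1/\alpha}$. On $[-x_m,x_m]$ we have $\omega\ge e^{-Cm}$, so $F^2\le e^{Cm}$ on at least half of this interval. For $|x|\ge x_m$, the Tur\'an--Nazarov inequality gives
\[
F(x)^2\omega(x)\le\exp\big(Cm+C|x|+2m\log(|x|/x_m)-c|x|^\alpha\big).
\]
This is at most $e^{-c|x|^\alpha/2}$ for $|x|\ge C'x_m$ if $C'$ is large. Splitting the integral at $C'x_m$ gives $\|D+D^*\|_\op\le Cm^{1-1/\alpha}$.

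In the Gram--Schmidt basis of $V$, the matrix of $D$ is upper triangular. Set $\alpha=1$ in case (a). The inequalities of Matsaev and H\"older give, for fixed $p>1$ and $j\ge1$,
\begin{equation}\label{eq:schatten}
\|D\|_p\le C_pm^{1/p+1-1/\alpha},\qquad\|D^j\|_\HS^2\le\|D\|_{2j}^{2j}\lesssim m^{1+2j(1-1/\alpha)}.
\end{equation}
The upper bounds follow from Lemma~\ref{lem:up} and the values of $m_N$ in Lemma~\ref{lem:nodes}.

\emph{Upper bound in (c).} Now $\omega=x^{s-1}/f_\pi$ on $(0,\infty)$. Since $s\ge1$,
\begin{equation}\label{eq:diss}
2\langle DF,F\rangle=-F(0)^2\omega(0+)+\int_0^\infty F^2\Big((\log f_\pi)'-\frac{s-1}x\Big)\omega\,dx\le b\|F\|^2.
\end{equation}
Thus $D+D^*$ is negative definite. The eigenvalues of $D$ lie in $\Theta$, so triangularity gives
\[
\|D\|_\HS\le\|D+D^*\|_\HS\le|\operatorname{tr}(D+D^*)|\le2hm.
\]
Hence $\|D^j\|_\HS^2\lesssim m^{2j}$ for $j\ge1$, and Lemma~\ref{lem:up} gives $\Psi(N)\lesssim(\log N)^{2k}$.

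\emph{Lower bounds in (a)--(c).} Case (a) follows from Theorem~\ref{thm:singh}. For the others, identify $V_J$ with the polynomials of degree at most $J$. Then $D$ becomes $\theta_*+\partial$, where $\partial$ differentiates the polynomial. Let $J+1$ exponents tend to $\theta_*$ and use divided differences as a basis. This shows that the preceding upper bounds on $\|D^j\|_\HS$ hold on $V_J$ with $m=J+1$. The terms of $\ell(D)$ of degree below $k$ are therefore of smaller order than the claimed rates. It remains to bound $\|\partial^k\|_\HS$ from below and to check \eqref{eq:coef}.

In case (b) the weight is bounded below on $[-1,1]$. Expansion in Legendre polynomials shows that unit vectors have $|z_j|\le C^J$. So \eqref{eq:coef} holds for $J=\lfloor c\log N/\log\log N\rfloor$. Let $u_j$ be the least norm of a monic polynomial of degree $j$. Testing with $x^j$ gives $u_j\le(Cj^{1/\alpha})^j$ for $j\ge1$. By comparing leading coefficients, the $j$-th orthonormal polynomial $\phi_j$ satisfies
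\[
\|\partial^k\phi_j\|\ge\frac{j!/u_j}{(j-k)!/u_{j-k}}.
\]
The product over $k\le j\le J$ telescopes and is at least $(cJ^{1-1/\alpha})^{k(J-k+1)}$. The arithmetic--geometric mean inequality gives $\|\partial^k\|_\HS^2\gtrsim J^{1+2k(1-1/\alpha)}$.

In case (c) the weight is comparable to $x^{s-1}e^{ax}$. Passing to an equivalent norm changes Hilbert--Schmidt norms by bounded factors. After rescaling $x$, we may use the Laguerre polynomials
\[
L_j(x)=\sum_{i=0}^j\binom{j+s-1}{j-i}\frac{(-x)^i}{i!},\qquad\|L_j\|^2=\frac{\Gamma(j+s)}{j!}.
\]
These formulas bound the left side of \eqref{eq:coef} by $C^J$, so we may take $J=\lfloor c\log N\rfloor$. We also have
\[
\partial^kL_j=(-1)^k\sum_{i\le j-k}\binom{j-i-1}{k-1}L_i.
\]
In the orthonormal basis, each entry of $\partial^k$ with $J/4\le i\le J/2$ and $3J/4\le j\le J$ has size at least $cJ^{k-1}$. Hence $\|\partial^k\|_\HS^2\gtrsim J^{2k}$. Lemma~\ref{lem:low} completes both cases.

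\emph{Case (d).} All the weights are comparable to Lebesgue measure on the interval, uniformly in $\pi$. Up to scaling, the matrix of $\partial$ in the orthonormal Legendre basis has entries $\sqrt{(2i+1)(2j+1)}$ when $j-i$ is positive and odd, and zero otherwise. On polynomials of degree at most $J$, this gives $\|\partial\|_\HS\lesssim J^2$. All entries are nonnegative. For $i,j$ in the ranges just used, with $j-i\equiv k\pmod 2$, the corresponding entry of $\partial^k$ is therefore at least $cJ^{2k-1}$. Thus $\|\ell(D)\|_\HS^2\asymp J^{4k}$, both on polynomials and on $V_J$.

The lower bound follows from Lemma~\ref{lem:low}, with $J$ as in case (b). For the upper bound take $J=\lceil C\log N/\log\log N\rceil$ and $B=\ell(D)\Pi_J$, where $\Pi_J$ projects onto polynomials of degree at most $J$. The degree-$J$ Taylor remainder $F$ of $v_\theta$ and its first $k$ derivatives are $O(1/N)$ on the interval. Hence
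\[
\|Bv_\theta-\ell(\theta)v_\theta\|=\|BF-\ell(D)F\|\lesssim J^{2k}/N,
\]
and $\Psi(N)\lesssim J^{4k}$.
\end{proof}

\section{Proofs for upper and lower bounds: $\ell(\theta)$ analytic}\label{sec:analytic}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
By \eqref{eq:psi}, for each $N$ there is an operator $B_N$ on $\cH_{\pi_*}$ with
\begin{equation}\label{eq:BN}
\|B_N\|_\op\le\sqrt{\Psi(N)},\qquad\sup_{\theta\in\Theta}\|B_Ne_\theta-\ell(\theta)e_\theta\|\le C\sqrt{\Psi(N)/N}.
\end{equation}
For $y\in\cH_{\pi_*}$ put $\varphi_y(\zeta)=\langle e_\zeta,y\rangle$. These functions have no common zero in $\cS$, as the choice $y=e_\zeta$ shows. Suppose that every $\ell\varphi_y$ extends holomorphically to $\cS$. For $\varphi_y\not\equiv0$, the quotients of these extensions by $\varphi_y$ agree by the identity theorem. They then define a holomorphic extension of $\ell$ to $\cS$.

\emph{Part (a).} Theorem~\ref{thm:formula} gives $\Psi(N)=N^{o(1)}$. The norm of $(B_{2^{j+1}}-B_{2^j})e_\zeta$ is then at most $2^{o(j)}$ on compact subsets of $\cS$, and at most $2^{-j/2+o(j)}$ on $\Theta$. By \eqref{eq:two} it decays geometrically on each compact subset of $\cS$. So $B_{2^j}e_\zeta$ converges to a holomorphic map on $\cS$ that equals $\ell(\theta)e_\theta$ on $\Theta$. Pairing with $y$ extends $\ell\varphi_y$.

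\emph{Part (b).} The lower bound is Theorem~\ref{thm:singh}. By Lemma~\ref{lem:up} and $m_N\le C\log N$, it suffices to show $\|\ell(D)|_V\|_\op\le C$. In the gamma family, \eqref{eq:diss} says that $T=D-b/2$ satisfies $T+T^*\preceq0$, so von Neumann's inequality applies. In the negative binomial family, $e^D$ is the shift $F\mapsto F(\cdot+1)$. Since $\nu(\{x\})$ is nondecreasing and $f_\pi(x+1)\le e^bf_\pi(x)$, its norm is at most $e^{b/2}$. Apply von Neumann's inequality to $e^{-b/2}e^D$.

\emph{Part (c), upper bound.} The bound is trivial if $\rho=\infty$. Otherwise fix $\rho'>\max(\rho,\kappa)$. The Taylor coefficients of $\ell$ satisfy $|a_j|\le Cj^{-j/\rho'}$. Let $\ell_J$ be its Taylor polynomial of degree $J=\lfloor\frac\kappa2\log N/\log\log N\rfloor$, so that $J^J=N^{\kappa/2+o(1)}$. Then
\[
N\sup_\Theta|\ell-\ell_J|^2\le N^{1-\kappa/\rho'+o(1)}.
\]
As $p$ is arbitrary in \eqref{eq:schatten}, we have $\|D\|_\op\le J^{1/\kappa+o(1)}$ on the spaces of Lemma~\ref{lem:up}. Using $j^{-j}\le e^JJ^{-j}$, we get
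\[
\|\ell_J(D)\|_\HS\le N^{o(1)}\sum_{j\le J}J^{j(1/\kappa-1/\rho')}\le N^{(1-\kappa/\rho')/2+o(1)}.
\]
Use in \eqref{eq:psi} the operator that the proof of Lemma~\ref{lem:up} constructs for $\ell_J$. This gives $\Psi(N)\le N^{1-\kappa/\rho'+o(1)}$. Apply Theorem~\ref{thm:formula} and let $\rho'$ decrease to $\max(\rho,\kappa)$.

\emph{Part (c), lower bound.} The limit superior is nonnegative by Theorem~\ref{thm:singh}. Suppose that it is smaller than some $u<1$. Then $\Psi(N)\le N^u$ for large $N$. Young's inequality gives $\|e_\zeta\|\le e^{C(1+|\zeta|^\kappa)}$, so $\cS=\mathbb C$.

Apply Cauchy's estimates on $|\zeta|=j^{1/\kappa}$ to $\langle B_Ne_\zeta,y\rangle$. Its Taylor polynomial of degree $j$ approximates it on $\Theta$ within $C^jN^{u/2}j^{-j/\kappa}$. Take $N=j^{2j/\kappa}$. By \eqref{eq:BN}, the same polynomial approximates $\ell\varphi_y$ within $C^jj^{-j(1-u)/\kappa}$. Bernstein's theorem shows that each $\ell\varphi_y$ extends to an entire function of order at most $\kappa/(1-u)$. Hence $\ell$ is entire. Since $\varphi_y$ has order at most $\kappa$, the quotient $\ell$ has order $\rho\le\kappa/(1-u)$. Thus $u\ge1-\kappa/\max(\rho,\kappa)$, as required.
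\end{proof}

\appendix
\section{Technical proofs for the preliminaries}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:nodes}]
Let $F_\theta(x)=\mathbf 1_{\{|x|\le R\}}v_\theta(0)\sum_{j<J}(\theta x)^j/j!$. These functions lie in a space of dimension at most $J$. On $[-R,R]$ we have $v_\theta(0)\le e^{hR}f_\pi(x)$. Taylor's theorem and $v_\theta\le f_\pi$ therefore give
\[
\|v_\theta-F_\theta\|\le e^{2hR}(ehR/J)^J+P_\pi(|X|>R)^{1/2}\le\varepsilon^2
\]
for suitable $R\asymp\log N$ and $J\asymp\log N$. Under the stronger tail bound, take $R\asymp(\log N)^{1/\alpha}$ and $J\asymp\log N/\log\log N$ instead.

Consider $\varepsilon^{-m}\operatorname{vol}(v_{\theta_1},\dots,v_{\theta_m})$ over all tuples with $0\le m\le J+1$. Here $\operatorname{vol}$ is the square root of the Gram determinant, and the empty tuple has volume $1$. The supremum is finite and at least $1$. Choose a tuple attaining at least half of it.

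Comparison with the tuple obtained by deleting $\theta_i$ shows that $v_{\theta_i}$ is at distance at least $\varepsilon/2$ from the span of the others. This is (i). If $m=J+1$, then $\sum_iz_iF_{\theta_i}=0$ for some $z$ with $\max_i|z_i|=1$. By (i) this would give $\varepsilon/2\le(J+1)\varepsilon^2$, which is false for large $N$. So $m\le J$.

We may therefore compare with the tuple obtained by appending $\theta$, which gives $\|v_\theta-\Pi v_\theta\|\le2\varepsilon$. Finally, if $\Pi v_\theta=\sum_iz_iv_{\theta_i}$, replacing $\theta_i$ by $\theta$ multiplies the volume by at least $|z_i|$. Hence $|z_i|\le2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:env}]
Take a minimal subfamily. The closed intervals $I_i=\{x\in I:l_i(x)\ge\psi(x)-1\}$ form a minimal cover of $I$. Order them from left to right. Then $I_i\cap I_{i+2}=\emptyset$, since otherwise $I_{i+1}$ could be removed. Let $l_i$ have slope $\theta_i$ and touch $\psi$ at $y_i\in I_i$. The affine function $l_{i+2}-l_i$ is below $-1$ at $y_i$ and above $1$ at $y_{i+2}>y_i$.

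In particular $(\theta_{i+2}-\theta_i)(y_{i+2}-y_i)\ge2$. Summing square roots and applying the Cauchy--Schwarz inequality gives $\sqrt2(d-2)\le2\sqrt{(b-a)|I|}$, which is the first bound.

Now fix $x$. Split the indices into four groups, according to parity and to whether $y_i\le x$. Within each group, the values $l_i(x)$ are monotone with successive gaps greater than $1$, and all are at most $\psi(x)$. Hence $\sum_ie^{l_i(x)}\le4e^{\psi(x)}/(1-e^{-1})\le7e^{\psi(x)}$.
\end{proof}

\end{document}
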